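# The largest irreducible spaces of nilpotent matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the irreducible linear spaces of nilpotent $n\times n$ matrices of the greatest possible dimension, for all $n\ge 8$ and over any algebraically closed field. Up to similarity there are finitely many, and their number grows exponentially with $n$.

## 1. Introduction

Many families of matrices can be put into block triangular form, and the question then becomes what the diagonal blocks can be. For algebras, Burnside's theorem gives the answer. For linear spaces that are not closed under multiplication, an answer is rarely available. A classical instance is that of spaces of nilpotent matrices.

Let $\Bbbk$ be an algebraically closed field and $V$ a vector space of dimension $n$. A linear subspace $\mathcal L\subset\operatorname{End}V$ is *nilpotent* if all its elements are nilpotent. It is *irreducible* if $0$ and $V$ are its only invariant subspaces. Every nilpotent space is block triangular with irreducible nilpotent diagonal blocks. Conversely, any such blocks, with arbitrary entries above them, form a nilpotent space.

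Gerstenhaber [6] proved that a nilpotent space has dimension at most $\binom n2$, and that the strictly upper triangular matrices are the only extremal space up to similarity. His theorem was extended to all fields by Serezhkin [11], to semisimple Lie algebras by Draisma, Kraft and Kuttler [2], and to spaces compatible with a bilinear form, see [10]. Much less is known below the top dimension. Irreducible examples are given by Mathes, Omladič and Radjavi [7], and Fasoli [4] classified the maximal nilpotent spaces of complex $4\times4$ matrices. De Seguins Pazzis [8] connected the subject with Atkinson's theory of primitive spaces [1], and in [9] he points to the understanding of large nilpotent spaces as a goal of that approach. We know of no description of the largest irreducible spaces for general $n$.

In this paper we give such a description for $n\ge8$ (Theorem 7.2). The largest irreducible spaces have dimension $\binom{n-2}2+2$ and, unlike in Gerstenhaber's theorem, they are far from unique. With one exception they are the *strings* of Section 5, which are indexed by a composition and a pair of subspaces of a plane. There are $15$ similarity classes for $n=8$, and the number of classes grows like $(1.4655\ldots)^n$.

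Our method is to evaluate $\mathcal L$ on a sequence of generic vectors. This attaches to $\mathcal L$ a partition, its *shape*. When the shape decreases slowly, it singles out a subspace $S$ that does not depend on the vectors chosen. Nilpotency then forces the union of the subspaces $(1-x)^{-1}S$, $x\in\mathcal L$, to be small (Section 3). This determines the shape in the extremal case (Section 4). It also produces a pair of almost invariant subspaces, which we call a *gate* (Section 6). Passing from each gate to the next one yields the normal form (Section 7).

Some of the tools are borrowed. Lemma 2.1 goes back to Flanders [5] and Atkinson [1], and its use for nilpotent spaces follows [8]. The restriction of a cokernel sheaf to a line is in the spirit of Eisenbud and Harris [3]. The passage to a torus-stable subspace in Proposition 4.1 is taken from [2].

## 2. Preliminaries

In this section we collect some facts on arbitrary spaces $\mathcal M\subset\operatorname{Hom}(V,T)$.

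For subspaces $U\subset V$ and $S\subset T$ put
$$\mathcal M_U=\{x\in\mathcal M\mid xU=0\},\qquad \mathcal M^S=\{x\in\mathcal M\mid xV\subset S\}.$$
We write $\mathcal MU$ for the sum of the subspaces $xU$, $x\in\mathcal M$. Throughout, $v_1,v_2,\dots$ are generic vectors, taken from an open set that is stable under permutations, and $U_j=\langle v_1,\dots,v_j\rangle$. The *shape* of $\mathcal M$ is the sequence
$$\mu_j=\dim\mathcal M_{U_{j-1}}v_j .$$
It is weakly decreasing, and $\dim\mathcal M_{U_j}=\sum_{i>j}\mu_i$.

**Lemma 2.1.** *We have $\mathcal M_{U_j}V\subset\mathcal M_{U_{j-1}}v_j$. Hence $\mu_{j+1}\le\dim\mathcal M_{U_j}V\le\mu_j$.*

*Proof.* We may assume $j=1$. Let $x_1v_1,\dots,x_av_1$ be a basis of $\mathcal Mv_1$. Suppose that $xv_1=0$ and $xu\notin\mathcal Mv_1$. For general $t$, the vectors $x_i(v_1+tu)$ and $xu=t^{-1}x(v_1+tu)$ are independent. This contradicts the genericity of $v_1$. ∎

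In particular, if $\mu_1=\mu_2$, then $\mathcal Mv_1=\mathcal M_{U_1}v_2=\mathcal Mv_2$, and so $\mathcal Mv_1=\mathcal MV$.

Let $p\ge2$. A fixed non-zero subspace $S\subset T$ is *$p$-stationary* if $\dim S=\mu_p$ and $\mathcal M_{U_{p-1}}V\subset S$ for generic $U_{p-1}$.

**Lemma 2.2.** *Let $p\ge2$ and $\mu_p>0$. A $p$-stationary subspace exists in each of the following cases:*

1. $\mu_{p-1}=\mu_p$;
2. $\dim\mathcal M_{U_{p-1}}V=\dim\mathcal M_{U_p}V=\mu_p$;
3. *$p=2$, $\mu_1=\mu_2+1$ and $\dim\mathcal MV\ge\mu_1+2$.*

*Proof.* A symmetric function of generic vectors that does not depend on one of them is constant. In case (1), comparing dimensions gives
$$\mathcal M_{U_{p-1}}V=\mathcal M_{U_{p-1}}v_p=\mathcal M_{U_{p-2}}v_p,$$
which does not depend on $v_{p-1}$. In case (2), $\mathcal M_{U_p}V=\mathcal M_{U_{p-1}}V$ does not depend on $v_p$.

In case (3), put $N_i=\mathcal Mv_i$. These subspaces are distinct, so $\mathcal M_{U_1}v_2=N_1\cap N_2$ by Lemma 2.1. The sum $N_1+N_2$ has dimension $\mu_1+1$, so it does not contain $N_3$. Therefore $N_1\cap N_3=(N_1+N_2)\cap N_3=N_2\cap N_3$, and $N_1\cap N_2$ is constant. ∎

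Suppose that $\mu_1=\dim T-1$. Then there is a homogeneous polynomial map $\psi:V\to T^*$ with coprime components such that $\psi(u)$ annihilates $\mathcal Mu$. Let $d$ be the degree of the reduced divisorial part of the set $\{u\mid\dim\mathcal Mu<\mu_1\}$.

**Lemma 2.3.** *In this situation $\deg\psi+d\le\mu_1-\mu_2$.*

*Proof.* Let $\mathcal F$ be the cokernel of $\mathcal M\otimes\mathcal O(-1)\to T\otimes\mathcal O$ on the line $\mathbb P(U_2)$. Since $\psi$ has no zeros on this line, $\mathcal F$ is the sum of $\mathcal O(\deg\psi)$ and a torsion sheaf of length at least $d$.

The image of $\mathcal M\otimes\mathcal O\to T\otimes\mathcal O(1)$ is globally generated, so its $H^1$ vanishes. Hence $\operatorname{Hom}(U_2,T)\to H^0(\mathcal F(1))$ is surjective. This map kills the restrictions of the elements of $\mathcal M$. Thus $2\dim T-\mu_1-\mu_2\ge\deg\psi+2+d$. ∎

For a bilinear form $\beta:V\times T\to\Bbbk$ put
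$$\operatorname{Alt}(\beta)=\{y\in\operatorname{Hom}(V,T)\mid\beta(u,yu)=0\text{ for all }u\}.$$
If $\deg\psi=1$ above, then $\mathcal M\subset\operatorname{Alt}(\beta)$ for the form $\beta(u,\cdot)=\psi(u)$, which has rank at least $2$.

**Lemma 2.4.** *Let $\beta$ have rank $\rho$ and right radical $T_1$.*

1. *If $y\in\operatorname{Alt}(\beta)$ vanishes on $U_{\rho-1}$, then $yV\subset T_1$.*
2. *If $T_1=0$, then $\operatorname{Alt}(\beta)$ has dimension $\binom\rho2$ and is spanned by the maps $y_{a,b}:u\mapsto\beta(u,a)b-\beta(u,b)a$, where $a,b\in T$.*
3. *If $T\subset V$ and all the $y_{a,b}$ are nilpotent, then $\beta|_{T\times T}$ is symmetric of rank at most $1$.*

*Proof.* The alternating form $\beta(u,yu')$ descends to the quotient of $V$ by the left radical. This quotient has dimension $\rho$, and the form determines $y$ modulo $T_1$. This gives (1) and (2).

For independent $a,b$, the restriction of $y_{a,b}$ to $\langle a,b\rangle$ has trace $\beta(b,a)-\beta(a,b)$. Its determinant is the Gram determinant of $a,b$. Both vanish, and (3) follows. ∎

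## 3. A cone attached to a subspace

From now on $\mathcal L\subset\operatorname{End}V$ is an irreducible nilpotent space, $n\ge3$, and $(\mu_j)$ is the shape of $\mathcal L$. We have $\mathcal LV=V$ and $v\notin\mathcal Lv$ for $v\neq0$. In particular $\mu_2<\mu_1\le n-1$.

For a non-zero subspace $S$ of dimension $s$, consider the irreducible constructible cone
$$Y(S)=\{(1-x)^{-1}u\mid x\in\mathcal L,\ u\in S\}.$$
It contains $S$, and it spans the same subspace as the vectors $x^iu$. Nilpotency gives
$$S\not\subset\mathcal Lv\quad\text{for all non-zero }v\in Y(S).\tag{3.1}$$
Indeed, if $(1-x)v=yv$ with $x,y\in\mathcal L$, then $x+y$ has the eigenvalue $1$.

**Lemma 3.1.** *Suppose that $s\le n-2$ and $\dim Y(S)\le s+1$. Then $\dim Y(S)=s+1$, the cone $Y(S)$ spans $V$, $\mu_1\le s+1$ and $\mu_2\le s$.*

*Proof.* Put $Y=Y(S)$. Since $S$ is not invariant, $Y\ne S$, and so $\dim Y=s+1$. The differential of the map $(x,u)\mapsto v=(1-x)^{-1}u$ has image $(1-x)^{-1}(S+\mathcal Lv)$. Hence $\dim(S+\mathcal Lv)\le s+1$ for all $v\in Y$. As $v-xv\in S$, we get
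$$\mathcal Lv\subset S+\Bbbk v\quad\text{for }v\in Y\setminus S.\tag{3.2}$$
The stabiliser $\mathcal L_0$ of $S$ in $\mathcal L$ acts nilpotently on $V/S$. Therefore $\mathcal L_0Y\subset S$.

We show that $\mathcal L_0$ is a hyperplane. Let $u\in S$ satisfy $\mathcal Lu\not\subset S$. Then $S_u=S+\mathcal Lu$ has dimension $s+1$, and $H_u=\{y\in\mathcal L\mid yu\in S\}$ is a hyperplane. Take $y\in H_u$ and $x\notin H_u$, and put $v=(1-tx)^{-1}u$. By (3.2), $yv\wedge v=0$ in $\Lambda^2(V/S)$. The coefficient of $t^2$ shows that $yxu\in S_u$.

Suppose that $H_u\ne H_{u'}$. Applying elements of $H_u\setminus H_{u'}$ and of $H_{u'}\setminus H_u$ to $u+u'$, we find $S_u=S_{u+u'}=S_{u'}$. Any further $H_{u''}$ differs from one of $H_u,H_{u'}$. So all the $S_u$ are equal to $S+\mathcal LS$. This proper subspace is then invariant under $H_u+H_{u'}=\mathcal L$, a contradiction.

Thus $\mathcal L=\Bbbk x_0\oplus\mathcal L_0$. The subspace $\sum_ix_0^iS$ lies in the span of $Y$, so it is invariant under both $x_0$ and $\mathcal L_0$. Hence it is $V$, and $\mathcal L_0V\subset S$. This gives $\mu_1\le s+1$. Finally $x_0v_1\notin S$, so $\mathcal L_{U_1}\subset\mathcal L_0$ and $\mu_2\le s$. ∎

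We will use a standard fact about an irreducible projective variety. A general linear subspace of complementary dimension meets it only in points of a prescribed dense open subset, and these points span the intersection of the subspace with the linear span of the variety. This holds in every characteristic, because general hyperplane sections are reduced.

**Lemma 3.2.** *Let $S$ be $p$-stationary and $Y=Y(S)$. Then $\dim Y\le n-p$. If equality holds, then*
$$\mu_{p+1}\le s-1-(\dim\langle Y\rangle-\dim Y).$$

*Proof.* We have $\mathcal L_{U_{p-1}}\subset\mathcal L^S$ and $\mathcal L_{U_{p-1}}v_p=S$, and the same holds after permuting the $v_i$. Therefore every linear map $U_p\to S$ is the restriction of an element of $\mathcal L^S$. By (3.1), $U_p\cap Y=0$, whence $\dim Y\le n-p$.

In the case of equality, $U_{p+1}\cap Y$ contains $h=\dim\langle Y\rangle-\dim Y+1$ independent vectors. By (3.1), the restrictions of $\mathcal L^S$ have codimension at least $h$ in $\operatorname{Hom}(U_{p+1},S)$. These restrictions form a space of dimension $ps+\mu_{p+1}$. ∎

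## 4. The shape of a large irreducible space

In this section we find the shape of the spaces that we want to classify. One case has to be treated separately.

**Proposition 4.1.** *If $\mu_1=n-1$ and $\mu_2\ge n-3$, then $\dim\mathcal L\le(n^2-1)/4$.*

*Proof.* Let $\psi$ and $d$ be as in Lemma 2.3. Since $\mathcal LV=V$, we have $\deg\psi\ge1$. The form $q(v)=\psi(v)(v)$ is non-zero, because $v\notin\mathcal Lv$. For the same reason, $\dim\mathcal Lv<n-1$ whenever $q(v)=0$ and $\psi(v)\ne0$. So Lemma 2.3 gives $\deg\psi=d=1$ and $q=\ell^2$ for a linear form $\ell$.

Thus $\mathcal L\subset\operatorname{Alt}(\beta)$, where $\beta=\ell\otimes\ell+\omega$ and $\omega$ is alternating. The left and right radicals of $\beta$ coincide. The identity $\beta(u,xv)=-\beta(v,xu)$ shows that this radical is invariant, so it is zero. Hence $x\mapsto a_x=\beta(\cdot,x\,\cdot)$ embeds $\mathcal L$ in the space of alternating forms, and $\det(\beta-a_x)=\det\beta\neq0$.

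Put $H=V$ if $n$ is even and $H=\ker\ell$ if $n$ is odd, and let $\dim H=2m$. In a suitable basis, $\det(\ell\otimes\ell+b)=\det(b|_H)$ for every alternating $b$. So $\omega|_H$ is non-degenerate, and $\det(\omega+a)$ is constant on the space $\mathcal A=\{a_x|_H\}$.

We claim that $\dim\mathcal A\le m(m-1)$. This bound is known (see [10]), and we recall a proof. The subspaces of given dimension on which $\det(\omega+a)$ is constant form a closed $\operatorname{Sp}(H)$-stable subset of a Grassmannian. By Borel's fixed point theorem we may assume that $\mathcal A$ is stable under a maximal torus. The determinant is not constant on any non-zero line of weight zero. Nor is it constant on the sum of two opposite weight spaces, where the Pfaffian is proportional to $1\pm t_1t_2$. There are $4\binom m2$ non-zero weights, each of multiplicity one, and the claim follows.

Therefore $\dim\mathcal L\le m(m-1)$ for even $n$, and $\dim\mathcal L\le m(m-1)+2m$ for odd $n$. ∎

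**Proposition 4.2.** *Let $n\ge8$. Then $\dim\mathcal L\le\binom{n-2}2+2$, and equality holds only if the shape is*
$$(n-1,\ n-4,\ n-5,\ \dots,\ 2,\ 1).\tag{4.1}$$

*Proof.* Call $p\ge2$ *excessive* if $\mu_p>\max(n-p-2,0)$. If no index is excessive, the shape is bounded termwise by (4.1), whose sum is $\binom{n-2}2+2$. Suppose that some index is excessive. We show that the dimension is then smaller. Since $(n^2-1)/4<\binom{n-2}2+2$ for $n\ge8$, we may assume that Proposition 4.1 does not apply.

Let $p$ be excessive, and suppose that $p=2$ or that $p-1$ is not excessive. If $p=2$, then $n-3\le\mu_2<\mu_1\le n-2$. If $p\ge3$, then $\mu_{p-1}\le n-p-1\le\mu_p$. In both cases $\mu_p=n-p-1$, and Lemma 2.2 gives a $p$-stationary subspace $S$. By Lemma 3.2, $\dim Y(S)\le\dim S+1$. Now Lemmas 3.1 and 3.2 yield
$$\mu_1\le n-p,\qquad\mu_2=\mu_p=n-p-1,\qquad\mu_{p+1}\le n-2p-2.$$

The last inequality shows that $p+1$ is not excessive. The middle equality determines $p$. So $p$ is the only excessive index. Compared with (4.1), the entry $\mu_p$ is larger by one, while $\mu_1$ and $\mu_{p+1}$ are both smaller. ∎

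For $n\ge8$, we call an irreducible nilpotent space of dimension $\binom{n-2}2+2$ *optimal*. An optimal space lies in no larger nilpotent space, and its transpose is optimal. By (4.1),
$$\dim\mathcal L_{U_j}=\binom{n-2-j}2\qquad(1\le j\le n-2).\tag{4.2}$$

## 5. Strings

Here we construct the optimal spaces. Let $E$ be a plane with a non-zero alternating form $\omega$. Choose subspaces $P,R\subset E$ and non-negative integers $m_1,\dots,m_r$, where $r\ge1$. Put
$$V=E_0\oplus\Bbbk e_0\oplus(M_1\oplus E_1)\oplus\Bbbk e_1\oplus\dots\oplus(M_r\oplus E_r)\oplus\Bbbk e_r\oplus E_{r+1}.\tag{5.1}$$
Here $E_0=P$, $E_{r+1}=E/R$, the other $E_i$ are copies of $E$, and $M_i$ has an ordered basis of $m_i$ vectors. Thus
$$n=1+\dim P+\operatorname{codim}R+\sum_i(m_i+3).$$
We write $z_{(i)}$ for the element of $E_i$ given by $z\in E$.

For $0\le i\le r$, $w,p\in E$ and $\zeta\in\Bbbk$, the *link* $\lambda_i(w,p,\zeta)$ is the operator
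$$z_{(i)}\mapsto\omega(w,z)e_i,\qquad e_i\mapsto p_{(i)}+w_{(i+1)},\qquad z_{(i+1)}\mapsto\omega(p,z)e_i+\zeta z_{(i)},\tag{5.2}$$
extended by zero on the other summands. At the two ends we admit only the parameters for which this makes sense. For $i=0$ we require $p\in P$, and $\zeta=0$ unless $P=E$. For $i=r$ we require $p\in R^\perp$, and $\zeta=0$ unless $R=0$.

For $1\le i\le r$ and $0\le l\le m_i$, let $S_{i,l}$ be spanned by the summands up to and including $\Bbbk e_{i-1}$, together with the first $l$ basis vectors of $M_i$. Put $S'_{i,l}=S_{i,l}\oplus E_i$. Let $\mathcal H$ be the sum, over all $i$ and $l$, of the spaces
$$\{y\mid yS'_{i,l}=0,\ yV\subset S_{i,l}\}.$$
The *string* $\mathcal N(P,R;m_1,\dots,m_r)$ consists of the operators
$$x=\sum_{i=0}^r\lambda_i(w,p_i,\zeta_i)+h,\qquad h\in\mathcal H.\tag{5.3}$$
The vector $w$ is the same in all the links.

The *twisted string* is obtained from $\mathcal N(0,E;n-4)$ by adding to each operator (5.3) the map that sends $e_1$ to $w_{(1)}$ and the other summands to zero.

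Identify $E$ with $E^*$ by $z\mapsto\omega(z,\cdot)$. Then the transpose of a link is a link for the form $-\omega$. So the transpose of a string is a string, with the order of the summands reversed.

**Proposition 5.1.** *The strings and the twisted string are irreducible nilpotent spaces of dimension $\binom{n-2}2+2$.*

*Proof.* On $E\oplus\Bbbk e_i\oplus E$, the operator (5.2) acts by
$$e_i\mapsto p_{(i)}+w_{(i+1)}\mapsto\zeta w_{(i)}\mapsto0,$$
and it is nilpotent on the quotient by the span of these vectors. Hence it is nilpotent. If $w\ne0$, the subspaces $S_{i,l}+\Bbbk w_{(i)}$ form a chain invariant under $x$. On each factor of the resulting filtration of $V$, the operator $x$ acts by zero or as a subquotient of a single link. So $x$ is nilpotent, and the case $w=0$ follows by continuity. The twist does not change these factors.

Next, the operators with $w=0$, restricted to $S'_{i,l}$, form a space of dimension $\binom s2$, where $s=\dim S_{i,l}$. This is clear for $S'_{1,0}$. Adding a basis vector of $M_i$ adds $s$ parameters, and adding $\Bbbk e_i\oplus E_{i+1}$ with $i<r$ adds $3s+3$. The last step, to $V$, adds $(b+1)s+\binom{b+1}2$ parameters, where $b=\dim E_{r+1}$. The total is $\binom{n-2}2$, and $w$ contributes $2$ more.

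Finally, let $N\ne0$ be an invariant subspace. By (5.2), at most three applications of suitable operators take a non-zero vector of $S'_{1,0}$ out of $S'_{1,0}$. So $N\not\subset S'_{1,0}$, and applying $\mathcal H$ gives $e_0\in N$. The links then generate all the $E_i$ and $e_i$, and $\mathcal H$ generates the $M_i$. ∎

## 6. Gates

A *gate* of $\mathcal L$ is a pair of subspaces $0\ne S\subset S'\ne V$ such that $\dim S'/S=2$ and $x^iS\subset S'$ for all $x\in\mathcal L$ and all $i$. The annihilators of $S'$ and $S$ then form a gate of the transposed space. The pairs $(S_{i,l},S'_{i,l})$ of a string are examples.

Given a gate, we put $s=\dim S$, $t=\dim V/S'$ and $E=S'/S$. We fix a non-zero alternating form $\omega$ on $E$.

**Lemma 6.1.** *Let $(S,S')$ be a gate.*

1. *There are a non-zero $\phi\in S^*$ and a surjective linear map $w:\mathcal L\to E$ such that $xu\equiv\phi(u)w(x)\bmod S$ for $u\in S$. If $w(x)\ne0$, then $S_x=S+\Bbbk w(x)$ is $x$-invariant. The space $\mathcal L_0=\ker w$ maps $S'$ into $S$.*
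2. *One can identify $E$ with a complement of $S$ in $S'$ in such a way that $x\,w(x)\in S$ for all $x$.*

*Proof.* If $\sum_ix^iS=S'$ held for one $x$, it would hold for generic $x$, and $S'$ would be invariant. So $\dim\sum_ix^iS\le s+1$ for all $x$, and the induced maps $S\to E$ have rank at most one. A linear space of such maps has a common image or a common kernel. A common image would give an invariant subspace of dimension at most $s+1$. So there is a common kernel, and this yields $\phi$ and $w$.

If $y\in\mathcal L_0$, then $x$ and $x+y$ both preserve $S_x$. So $y$ preserves $S'$ and every line of $E$. Being nilpotent, it is zero on $E$.

For an arbitrary complement we have $x\,w(x)\equiv\nu(w(x))\,w(x)\bmod S$, where $\nu$ is a linear form on $E$. To obtain (2), replace each vector $z$ of the complement by $z-\nu(z)u_0$, where $\phi(u_0)=1$. ∎

Let $\mathcal K\subset\operatorname{Hom}(S',S)$ be the space of restrictions of $\mathcal L_0$.

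**Lemma 6.2.** *Let $(S,S')$ be a gate of an optimal space $\mathcal L$. Then $\mathcal L^S$ consists of all maps $V\to S$ whose restriction to $S'$ lies in $\mathcal K$. The space $\mathcal K$ has shape $(s-1,s-2,\dots,1)$, and $\mathcal L_{U_j}\subset\mathcal L^S$ for $j\ge t$. If $t\ge2$, then $S$ is $t$-stationary.*

*Proof.* Let $y:V\to S$ restrict to an element of $\mathcal K$, and let $w(x)\ne0$. Then $x+y$ acts on $S_x$ as some element of $\mathcal L$ does, and it acts on $V/S_x$ as $x$ does. So it is nilpotent. By continuity, adjoining all such $y$ to $\mathcal L$ gives a nilpotent space. By maximality, all such $y$ lie in $\mathcal L$. This proves the first assertion.

Since $V=U_t\oplus S'$, the space $\mathcal K$ is isomorphic to $(\mathcal L^S)_{U_t}\subset\mathcal L_{U_t}$. By (4.2), $\dim\mathcal K\le\binom s2$. Dually, the maps $V/S'\to V/S$ induced by $\mathcal L_0$ form a space of dimension at most $\binom t2$. Therefore
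$$\binom{n-2}2=\dim\mathcal L_0\le\dim\mathcal K+st+\binom t2\le\binom{s+t}2=\binom{n-2}2 .$$
Equality holds throughout, so $\mathcal L_{U_t}\subset\mathcal L^S$. Now (4.2) gives the shape of $\mathcal K$.

If $t\ge2$, then $(\mathcal L^S)_{U_{t-1}}$ has dimension $s+\binom s2$, so it equals $\mathcal L_{U_{t-1}}$. Moreover $\mu_t=s$. ∎

There is a converse to the last assertion.

**Lemma 6.3.** *If $S$ is $p$-stationary for an optimal space $\mathcal L$, then $(S,\overline{Y(S)})$ is a gate.*

*Proof.* Here $s=n-p-2$, and $\dim Y(S)\le s+2$ by Lemma 3.2. Since $\mu_1=n-1$, Lemma 3.1 shows that $\dim Y(S)=s+2$. Since $\mu_{p+1}=s-1$, Lemma 3.2 shows that $Y(S)$ is dense in its span. ∎

**Proposition 6.4.** *Every optimal space has a gate.*

*Proof.* Put $i_j=\dim\mathcal L_{U_j}V$. By Lemma 2.1, $i_j\in\{\mu_j-1,\mu_j\}$ for $2\le j\le n-4$.

Suppose first that $i_{n-4}=1$. Then for generic $U$ of dimension $n-4$, the space $\mathcal L_U$ is spanned by an operator $x_U$ of rank one. Let $A$ be the sum of the images of the $x_U$, and let $K$ be their common kernel. As $U+K\ne V$, we have $\dim K\le3$. If $v\notin K$, then $x_Uv\ne0$ for generic $U$, so $A\subset\mathcal Lv$. By (3.1), $Y(A)\subset K$. On the other hand, $\dim Y(A)\ge\dim A+2$ by Lemma 3.1. Hence $(A,K)$ is a gate.

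Otherwise, let $j\ge2$ be minimal such that $i_l=\mu_l$ for $j\le l\le n-4$. If $i_{j-1}=\mu_j$, then Lemmas 2.2(2) and 6.3 give a gate. By minimality, this covers all cases except $j=2$, $i_1>\mu_2$. We show that this last case does not occur.

Put $a=n-4$, $\mathcal M=\mathcal L_{U_1}$ and $T=\mathcal MV$. Then $\mathcal M$ has shape $(a,a-1,\dots,1)$ and $\dim T>a$. Since $i_2=a$, Lemma 2.2(3) forces $\dim T=a+1$. In Lemma 2.3 the map $\psi$ is not constant, because $T=\mathcal MV$. So $\mathcal M\subset\operatorname{Alt}(\beta)$ for a form $\beta:V\times T\to\Bbbk$ of rank $\rho\ge2$.

If $\rho\le a$, then Lemma 2.4(1) gives $i_\rho\le a+1-\rho<\mu_\rho$, contrary to $j=2$. Thus $\rho=n-3$, and $\mathcal M=\operatorname{Alt}(\beta)$ by dimension. The left radical of $\beta$ has dimension $3$, so $\beta|_{T\times T}$ has rank at least $n-6\ge2$. This contradicts Lemma 2.4(3). ∎

## 7. The main theorem

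We first show that, below a gate, an optimal space looks like the beginning of a string.

**Proposition 7.1.** *Let $(S,S')$ be a gate of an optimal space $\mathcal L$, and fix $\phi$, $w$ and $\omega$ as in Section 6. There are a vector $v\in V$ and a decomposition*
$$S'=E_0\oplus\Bbbk e_0\oplus(M_1\oplus E_1)\oplus\dots\oplus\Bbbk e_{j-1}\oplus(M_j\oplus E_j),$$
*with summands as in (5.1), that have the following properties.*

1. *$S$ is the sum of all the summands except $E_j$, the vector $z_{(j)}$ lifts $z\in E$, and $\phi$ is the coordinate along $e_{j-1}$.*
2. *The restriction to $S'$ of each $x\in\mathcal L$ is the sum of links $\lambda_i(w(x),p_i,\zeta_i)$ with $i<j$, an element of the space $\mathcal H\subset\operatorname{End}S'$ given by the decomposition, and the map $z_{(j)}\mapsto\omega(w(x),z)v$.*

*If $E_{j-1}\ne0$, then by changing $E_j$ one can add any multiple of $e_{j-1}$ to $v$.*

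*Proof.* We use induction on $s$. Embed $E$ in $S'$ as in Lemma 6.1(2), and choose a linear section $w\mapsto x_w$ of the map $\mathcal L\to E$. We can write
$$x_wu=A_wu+\phi(u)w\quad(u\in S),\qquad x_ww=Q(w),$$
where $A_w\in\operatorname{End}S$ and $Q(w)\in S$.

If $s=1$, then $\mathcal K=0$. Nilpotency on $S+\Bbbk w$ gives $A_w=0$ and $Q=0$. The bilinear map $(w,z)\mapsto x_wz$ on $E$ is then alternating, so it has the form $\omega(w,z)v$. We take $j=1$ and $E_0=M_1=0$.

Let $s\ge2$. By Lemmas 6.2 and 2.3, the map $\psi$ attached to $\mathcal K$ has degree $0$ or $1$.

*Case 1: $\psi$ is constant.* Its kernel $S_1\subset S$ is $(t+1)$-stationary by Lemma 6.2. So there is a gate $(S_1,S_1')$ with $S_1'\subset S'$. Since $\dim S_1'=s+1$, the subspace $S_1'=S_1+\mathcal LS_1$ is not contained in $S$, and so $\phi|_{S_1}\ne0$. Hence $S_1'/S_1\to E$ is an isomorphism, and the two gates have the same map $w$.

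Choose $u\in S\setminus S_1$ with $\phi(u)=0$. Then $xu\in S_1\oplus\Bbbk u$. Nilpotency of $x$ modulo $S_1+\Bbbk w(x)$ gives $xu\in S_1$. We apply induction to $(S_1,S_1')$ and append $u$ to the basis of $M_j$.

*Case 2: $\psi$ is linear.* Then $\mathcal K\subset\operatorname{Alt}(\beta)$ for a form $\beta:S'\times S\to\Bbbk$ of rank $\rho\ge2$. Also $d=0$ in Lemma 2.3. Thus $\mathcal Ku=\ker\beta(u,\cdot)$ outside a subset of $S'$ of codimension at least two. We proceed in four steps.

*Step 1: an identity.* For $u\in S$ and $w\in E$ put $\tilde u=u+\phi(u)w$. Then $(1-x_w)\tilde u\in S$, and we can define
$$F(u,w)=\beta\bigl(\tilde u,(1-x_w)\tilde u\bigr)=\beta\bigl(\tilde u,\ u-A_wu-\phi(u)Q(w)\bigr).$$
By nilpotency, $(1-x_w)\tilde u\notin\mathcal K\tilde u$ for $\tilde u\neq0$. The map $(u,w)\mapsto\tilde u$ is an open embedding on the set $\phi(u)\ne0$. So on this set the zeros of $F$ have codimension at least two, which means that there are none. As $F$ is quadratic in $u$, we may rescale $\beta$ so that
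$$F(u,w)=\phi(u)^2.\tag{7.1}$$

*Step 2: the space $\mathcal K$.* Let $S_1\subset S$ be the right radical of $\beta$. It has dimension $s-\rho$. By (7.1), $\beta(u,u)=\phi(u)^2$ on $S$. Therefore $\phi(S_1)=0$ and $\beta(S_1,S)=0$, and it follows that $\mathcal KS_1\subset S_1$.

By the shape of $\mathcal K$, its restrictions to a generic $(\rho-1)$-dimensional subspace form a space of dimension $(\rho-1)\dim S_1+\binom\rho2$. So the image of $\mathcal K$ in $\operatorname{Hom}(S'/S_1,S/S_1)$ has dimension at least $\binom\rho2$. By Lemma 2.4, this image is spanned by all the $y_{a,b}$, and $\beta|_{S\times S}=\phi\otimes\phi$. In particular $\mathcal K(\ker\phi)\subset S_1$.

For $\eta\in\ker\phi$, define $\bar\eta\in E$ by $\beta(z,\eta)=\omega(z,\bar\eta)$ for all $z\in E$. This identifies $\ker\phi/S_1$ with a subspace $P\subset E$ of dimension $\rho-1$.

*Step 3: the action on $\ker\phi$.* The terms of degrees $1$, $2$ and $3$ in $w$ in (7.1) give
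$$\beta(w,u)=\phi(A_wu),\qquad\beta(w,A_wu)+\phi(u)\phi(Q(w))=0,\qquad\beta(w,Q(w))=0.\tag{7.2}$$
Choose $e\in S$ with $\phi(e)=1$, and put $\nu(w)=\beta(w,e)$. If $P$ is a line and $w\in P$, then $\beta(w,\cdot)=\nu(w)\phi$, and (7.2) gives $\nu(w)^3=0$. So in all cases $\nu\in\omega(\cdot,P)$. After adjusting $e$ by a vector of $\ker\phi$, we may assume that $\nu=0$.

For $\eta\in\ker\phi$, the first two equations of (7.2) now say that
$$A_w\eta=\omega(w,\bar\eta)e+\eta',\qquad\text{where }\eta'\in\ker\phi,\ \ \bar\eta'=\kappa(\eta)w.\tag{7.3}$$
Here $\kappa$ is a linear form on $\ker\phi$, and $\kappa=0$ unless $P=E$.

Suppose that $S_1=0$. If $P=E$, the trace of $x_w$ on $S+\Bbbk w$ is $\kappa(w)$. So $\kappa=0$ in any case. We put $j=1$, $E_0=\ker\phi$ and $e_0=e$.

Suppose that $S_1\ne0$. Since $S_1$ is not invariant, $\kappa|_{S_1}\ne0$ and $P=E$. By (7.3), $(S_1,\ker\phi)$ is a gate with the same map $w$. By induction it has a decomposition, whose last plane we call $E_{j-1}$, and a vector $v'$. Comparing property (2) with (7.3) gives
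$$\omega(w,z)(v'-e)\equiv\kappa(z_{(j-1)})\,w_{(j-1)}\mod S_1 .$$
Taking $w=z$ shows that $\kappa(E_{j-1})=0$, and hence $v'\equiv e\bmod S_1$. We replace $e$ by $v'$, which keeps $\nu=0$, and put $e_{j-1}=v'$.

In both cases $x$ acts on $\ker\phi$ as required.

*Step 4: the action on $e$ and on $E$.* Modulo $S_1$, the maps $y_{a,b}$ span precisely the links $\lambda_{j-1}(0,p,\zeta)$. By (7.2), $A_we\in\ker\phi$. Changing the section $x_w$ by elements of $\mathcal L_0$, we may therefore assume that $A_we\in S_1$.

Then (7.2) gives $Q(w)\in\ker\phi$ and $\overline{Q(w)}=\zeta(w)w$, where $\zeta$ is a linear form that vanishes unless $P=E$. A second change of the section makes $Q(w)\in S_1$. So there is a vector $v$ with $x_wz\equiv\omega(w,z)v\bmod S_1$ for all $z\in E$.

We put $M_j=0$ and $E_j=E$. Since $\mathcal H$ contains all maps from $\Bbbk e\oplus E$ to $S_1$, property (2) holds. This completes the induction.

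For the last assertion, take a linear map $\theta:E\to E_{j-1}$ and regard it also as an endomorphism of $E$. Replace $z_{(j)}$ by $z_{(j)}+\theta z$. We have $\omega(\theta w,z)+\omega(w,\theta z)=(\operatorname{tr}\theta)\,\omega(w,z)$. Therefore (2) still holds, with $p_{j-1}-\theta w$ in place of $p_{j-1}$ and $v+(\operatorname{tr}\theta)e_{j-1}$ in place of $v$. If $E_{j-1}\ne0$, the trace of $\theta$ is arbitrary. ∎

**Theorem 7.2.** *Let $\Bbbk$ be algebraically closed and $n\ge8$. Up to similarity, the irreducible nilpotent spaces of $n\times n$ matrices of the greatest dimension, $\binom{n-2}2+2$, are exactly the twisted string and the strings $\mathcal N(P,R;m_1,\dots,m_r)$ with*
$$1+\dim P+\operatorname{codim}R+\sum_i(m_i+3)=n.$$
*Two strings are similar if and only if their sequences $(m_1,\dots,m_r)$ are equal and their pairs $(P,R)$ are conjugate under $\operatorname{GL}(E)$. The twisted string is not similar to any of them.*

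*Proof.* By Propositions 4.2 and 5.1, the spaces listed are irreducible and have the greatest dimension.

*The list is complete.* Let $\mathcal L$ be optimal and let $(S,S')$ be a gate, which exists by Proposition 6.4. Proposition 7.1 gives a decomposition of $S'$ and a vector $v$.

Apply the proposition also to the transposed gate, using the form $-\omega$. We obtain a linear form $\hat\phi$ on $V$ and a decomposition
$$V/S=(M'\oplus E)\oplus\Bbbk\bar e\oplus\dots\oplus E_{r+1}$$
of the same kind as the final part of (5.1). The map $V\to V/S$ induced by $x\in\mathcal L$ is the sum of links, an element of the corresponding space $\mathcal H$, and the map $u\mapsto\hat\phi(u)w(x)$.

We now have two descriptions of the map $S'\to V/S$ induced by $x$. Comparing them gives $\hat\phi|_S=\phi$ and
$$\omega(w,z)(v-\bar e)\equiv\hat\phi(z_{(j)})\,w\mod S.$$
Hence $\hat\phi(E_j)=0$, and $v$ lifts $\bar e$.

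Put $e_j=v$ and $c=\hat\phi(v)$. Lift the summands of $V/S$ other than $E$ and $\Bbbk\bar e$ into $\ker\hat\phi$, and append the basis of $M'$ to that of $M_j$. This gives a decomposition (5.1). Both on $S'$ and modulo $S$, every $x\in\mathcal L$ agrees with the sum of an operator (5.3) and the map $e_j\mapsto c\,w_{(j)}$. The difference therefore lies in $\mathcal H$.

If $c=0$, then $\mathcal L$ is contained in a string, and it equals that string by dimension. If $E_{j-1}\ne0$ or $E_{j+1}\ne0$, the last assertion of Proposition 7.1, or its dual, allows us to make $c=0$.

In the remaining case $r=1$, $P=0$, $R=E$ and $c\ne0$. Replace $e_0$, $w$, $e_1$ by $\tau e_0$, $\tau w$, $\tau^{-1}e_1$, where $\tau^2=c$. Then $c$ becomes $1$, and $\mathcal L$ is the twisted string.

*The list has no repetitions.* A gate is determined by $\dim S$. Indeed, if $t\ge2$, then $S=\mathcal L_{U_{t-1}}V$ and $S'=S+\mathcal LS$. If $t=1$, the same argument applies to the transposed space.

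We claim that a space on the list has no gates other than the pairs $(S_{i,l},S'_{i,l})$. For the twisted string these pairs already account for all dimensions. Suppose that a string has another gate $(S_2,S_2')$. After transposing if necessary, we may assume that some $S_{i,l}$ has larger dimension than $S_2$. The smallest such subspace is of the form $S=S_{i,0}$, and
$$s-\rho<\dim S_2<s,\qquad\text{where }\rho=1+\dim E_{i-1}.$$

By (5.2), the space $\mathcal K$ of the gate $(S,S')=(S_{i,0},S'_{i,0})$ lies in $\operatorname{Alt}(\beta)$ for the form
$$\beta(u,a)=\phi(u)\phi(a)+\omega(u_{E_i},a_{E_{i-1}}).$$
The subscripts denote components, and $\beta$ has rank $\rho$. By Lemma 6.2, $S_2$ is $p$-stationary for some $p>t$. It follows that $S_2\subset\mathcal Ku$ for generic $u\in S'$. So $S_2$ lies in the right radical of $\beta$, which has dimension $s-\rho$. This contradiction proves the claim.

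Thus the set of numbers $\dim S_{i,l}$ is a similarity invariant. It consists of runs of $m_i+1$ consecutive integers, separated by jumps of $3$. Its least element is $1+\dim P$ and its greatest is $n-3-\operatorname{codim}R$. So it determines the $m_i$ and the dimensions of $P$ and $R$.

It remains to consider the case where $P$ and $R$ are both lines. For the smallest gate we have $\ker\phi=E_0$, and $xE_0=0$ if and only if $w(x)\in P$. So the hyperplane $w^{-1}(P)$ of the string is canonical, and dually so is $w^{-1}(R)$. Hence the condition $P=R$ is invariant. Conversely, $\operatorname{GL}(E)$-conjugate pairs are $\operatorname{SL}(E)$-conjugate, so they give similar strings.

Finally, consider $\mathcal N(0,E;n-4)$ and its twist, and let $\mathcal L$ be either of them. The plane $E_1$ is the only complement that satisfies Lemma 6.1(2) for the smallest gate. So the line $\mathcal LE_1=\Bbbk e_1$ is canonical. The dimension of $\mathcal Le_1$ is $n-3$ for the string and $n-1$ for its twist. ∎

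## 8. Examples and further remarks

### 8.1. The number of optimal spaces

Let $C_k$ be the number of compositions of $k\ge1$ into parts of size at least $3$. Then $C_3=C_4=C_5=1$, and $C_k=C_{k-1}+C_{k-3}$ for $k\ge6$. The number of classes of pairs $(P,R)$ with $\dim P+\operatorname{codim}R=0,1,2,3,4$ is $1,2,4,2,1$ respectively. By Theorem 7.2, the number of similarity classes of optimal spaces is
$$1+C_{n-1}+2C_{n-2}+4C_{n-3}+2C_{n-4}+C_{n-5}.$$
It is asymptotic to a constant times $\gamma^n$, where $\gamma=1.4655\ldots$ is the real root of $\gamma^3=\gamma^2+1$. The first values are as follows.

| $n$ | 8 | 9 | 10 | 11 | 12 |
|---|---|---|---|---|---|
| dimension | 17 | 23 | 30 | 38 | 47 |
| number of classes | 15 | 22 | 32 | 46 | 67 |

In every optimal space the operators with $w=0$ are strictly triangular with respect to (5.1). So every optimal space has a triangularisable subspace of codimension two.

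### 8.2. Small sizes

Some restriction on $n$ is necessary. Let $(W,\omega)$ be a symplectic space of dimension $2m$. Let $\mathcal A$ be the sum of the positive weight spaces among the operators $A$ on $W$ with $\omega(z,Az)=0$ for all $z$. It is nilpotent of dimension $m(m-1)$. On $\Bbbk e\oplus W$ consider the operators
$$e\mapsto w,\qquad z\mapsto\omega(w,z)e+Az\qquad(w\in W,\ A\in\mathcal A).$$
They are nilpotent, because $\omega(w,A^iw)=0$ for all $i$. They form an irreducible space of dimension $(n^2-1)/4$, where $n=2m+1$. So Proposition 4.1 is sharp for odd $n$.

For $n=5$ this dimension exceeds $\binom{n-2}2+2$, and for $n=7$ the two numbers are equal. Our classification does not cover $n\le7$.
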